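\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\arabic*),leftmargin=2.2em}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\begin{center}
{\Large\bfseries A Short Proof of Liu's Theorem on Positively Curved\\[2pt]
Six-Manifolds with Non-Abelian Symmetry\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent\textbf{Abstract}\quad
Liu proved that a closed simply connected positively curved 6-manifold with an effective isometric action of $SU(2)$ or $SO(3)$ has Euler characteristic 2, 4 or 6. The same theorem determines the principal isotropy group and restricts the exceptional and singular orbits. We give a short proof of the whole theorem. Its main step is that, apart from two linear actions on $S^6$, no non-trivial element of the group has a fixed point set of codimension two.

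\smallskip
\noindent\textbf{MR(2010) Subject Classification}\quad 53C20, 53C21, 57S15

\section{Introduction}

Much of what is known about the topology of positively curved manifolds depends on the presence of symmetry. The model result is due to Hsiang and Kleiner \cite{HK89}: a closed simply connected positively curved 4-manifold with a non-trivial isometric circle action is homeomorphic to $S^4$ or $\CP^2$. It led to Grove's program of studying positive curvature under large isometry groups \cite{Gro02}. Without symmetry the picture is different, as recent preprints construct positively curved metrics on $S^2\times S^2$ \cite{BH26} and on $S^3\times S^3$ \cite{GFL26}.

The classical examples in dimension six are $S^6$, $\CP^3$ and the flag manifolds of Wallach \cite{Wal72} and Eschenburg \cite{Esc92}. Each has an isometric action of $SU(2)$ or $SO(3)$, and Liu \cite[Theorem 1.1]{Liu} proved the following general theorem about such actions. We write $V_5$ for the representation of $SO(3)$ on traceless symmetric $3\times3$ matrices.

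\begin{theorem}[Liu]\label{thm:main}
Let $G=SU(2)$ or $SO(3)$ act effectively and isometrically on a closed simply connected Riemannian 6-manifold $M$ of positive sectional curvature.
\begin{enumerate}
\item $\chi(M)\in\{2,4,6\}$.
\item If the principal isotropy group is non-trivial, then $G=SO(3)$ and $M$ is equivariantly diffeomorphic to the unit sphere of $\R^3\oplus\R^4_{\mathrm{triv}}$ or of $V_5\oplus\R^2_{\mathrm{triv}}$.
\item Suppose that the principal isotropy group is trivial. Then the exceptional strata of $M/G$ have dimension at most one, and each component of the exceptional set has a singular stratum in its closure. Exceptional isotropy groups are cyclic of odd order if $G=SU(2)$, and cyclic, dihedral, tetrahedral, octahedral or icosahedral if $G=SO(3)$. There is a linear action on the round $S^6$ for which the tetrahedral group occurs.
\item Suppose that $M/G$ is homeomorphic to $S^3$, with $a$ singular orbits of connected isotropy and $b$ of disconnected isotropy. Then $a+b\leq3$ and $\chi(M)=2a+b$. Moreover, $b=0$.
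\end{enumerate}
\end{theorem}

For $G=SO(3)$, Liu's statement of (4) says only that $b$ is even. That $b$ vanishes was observed by Gao and Liu \cite[Lemma 3.1]{GL26}, whose finer classification takes Liu's theorem as its starting point.

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:main}. We call the two $SO(3)$-manifolds in (2) the \emph{model spheres}. All four parts will be deduced from the following statement.

\begin{theorem}\label{thm:codim}
Let $M$ and $G$ be as in Theorem~\ref{thm:main}. If the fixed point set of some $g\in G$ has a 4-dimensional component, then $G=SO(3)$ and $M$ is equivariantly diffeomorphic to a model sphere.
\end{theorem}

The strategy is as follows. If $g$ is not central, three of its conjugates generate a dense subgroup of $G$. Their fixed point sets have codimension two in a 6-manifold, so by Frankel's theorem they have a common point. This point is fixed by $G$, and its tangent representation identifies the action. The center of $SU(2)$ is excluded by applying Frankel's theorem inside its fixed point set. Theorem~\ref{thm:codim} gives (2) at once and (3) in a few lines. For (1) and (4), we note that the singular set in $M/G$ is the quotient of the fixed point set of a circle by an involution, and we count components.

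The proof in \cite{Liu} first determines $M/G$, using Bredon's structure theorems and the Poincar\'e conjecture. It then finds the principal isotropy group by means of Wilking's isotropy and connectedness lemmas \cite{Wil06,Wil03}, the homeomorphism classification of \cite{HK89}, and van Kampen and Mayer--Vietoris computations. Finally, it analyzes the possible stratifications through the 4-dimensional representations of $O(2)$. None of these steps is needed here. Besides classical facts, we keep three tools that are also used in \cite{Liu}: the angle count of Hsiang and Kleiner, the soul theorem for orbit spaces, and the theorem of Grove--Searle and Grove--Kim on large fixed point sets. As in \cite{Liu}, the last serves to recognize the model spheres once a fixed point has been found.

Several ideas are borrowed. Producing a fixed point from Frankel's theorem and a generating set of conjugates is a method of Gorodski, Kollross and Wilking \cite{GKW24}, who apply it to elements with central square. From \cite{Liu} we take the computation of $\chi(M)$ through a circle subgroup, the use of a fixed surface in Proposition~\ref{prop:exceptional}, and Example~\ref{ex:tetra}. The first step of Lemma~\ref{lem:center} is a variant of an observation made there about $\operatorname{Pin}(2)$. The orientation argument in Lemma~\ref{lem:isolated} appears in \cite{Liu,GL26}.

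Section 2 states the results that we quote. Section 3 proves Theorem~\ref{thm:codim} and treats the principal and exceptional orbits. Section 4 proves parts (1) and (4), and Section 5 contains the tetrahedral example.

\section{Preliminaries}

Throughout, $M$ and $G$ are as in Theorem~\ref{thm:main}, and $\pi:M\to M^*=M/G$ is the projection. We refer to \cite{Bre72} for the basic theory of group actions.

Fix a maximal torus $T\subset G$, with normalizer $N(T)$ and Weyl group $W=N(T)/T\cong\Z/2\Z$. Every element of $G$ is conjugate into the circle $T$, and every infinite closed subgroup contains a conjugate of $T$. The closed subgroups containing $T$ are $T$, $N(T)$ and $G$. Proper closed normal subgroups are central. A finite subgroup of $SO(3)$ is cyclic, dihedral, tetrahedral, octahedral or icosahedral, so it is cyclic if its order is odd.

An orbit is \emph{singular} if its dimension is smaller than that of a principal orbit; this includes fixed points. The other non-principal orbits are \emph{exceptional}. A \emph{stratum} of $M^*$ is a connected component of the set of orbits of one isotropy type. There are finitely many strata.

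The \emph{slice} $\nu_x$ is the normal space to the orbit at $x$. It has dimension at least three, and $K=G_x$ acts trivially on it if the orbit is principal. Write $\nu_x=\nu_x^K\oplus\nu_x'$ orthogonally. The slice theorem identifies a neighborhood of $\pi(x)$ with
\begin{equation}\label{eq:chart}
\nu_x^K\times(\nu_x'/K).
\end{equation}
In this chart the isotropy type depends only on the second coordinate, and the stratum of $\pi(x)$ is $\nu_x^K\times\{0\}$. Near a stratum of codimension one, $M^*$ is thus a half-space. The closure of the union of these strata is the boundary $\partial M^*$. The space of directions at $\pi(x)$ is the quotient of the unit sphere of $\nu_x$ by $K$; in particular, it is connected.

A component of the fixed point set of a family of isometries is a closed totally geodesic submanifold, whose tangent spaces consist of the fixed vectors. Since $G$ is connected, it preserves the orientation of $M$. Hence, for $g\neq1$, the components of $M^g$ have dimension 0, 2 or 4. The same holds for $M^T$, which is the fixed point set of a topological generator of $T$.

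In the next four statements, $P$ is a closed connected Riemannian manifold of positive sectional curvature, and $L$ is a compact connected Lie group acting non-trivially and isometrically on $P$.

\begin{theorem}\label{thm:classical}
\begin{enumerate}
\item \textup{(Frankel \cite{Fra61})} Two closed totally geodesic submanifolds of $P$ intersect if their dimensions add up to at least $\dim P$.
\item \textup{(Berger \cite{Ber66})} If $L$ is a circle and $\dim P$ is even, then $P^L\neq\emptyset$.
\item \textup{(Kobayashi \cite{Kob58})} If $L$ is a circle, then $\chi(P)=\chi(P^L)$.
\end{enumerate}
\end{theorem}

The next lemma is the angle count of \cite{HK89}, a case of the Extent Lemma of \cite{GS97}. We recall the argument.

\begin{lemma}\label{lem:three}
At most three orbits in $P$ have a circle as isotropy group and a 4-dimensional slice without non-zero fixed vectors.
\end{lemma}

\begin{proof}
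At such an orbit, the space of directions of the positively curved Alexandrov space $P/L$ is the quotient of $S^3$ by a linear circle action without fixed points. The mutual distances of any three points in this quotient add up to at most $\pi$ \cite[Lemma 4]{HK89}. If there were four such orbits, we could join them pairwise by shortest paths and obtain twelve angles, each at most $\pi/2$, with sum at most $4\pi$. But these are the angles of four non-degenerate triangles, each of which has angle sum greater than $\pi$ by Toponogov's theorem.
\end{proof}

\begin{theorem}[Soul theorem, {\cite[Theorem 1.2]{GK04}}]\label{thm:soul}
If $P/L$ has non-empty boundary, then there is a unique point $s$ at maximal distance from the boundary. The boundary is homeomorphic to the space of directions at $s$, and no interior point other than $s$ is a 0-dimensional stratum.
\end{theorem}

\begin{theorem}[{\cite{GS97,GK04}}]\label{thm:recognition}
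If $P$ is simply connected and $P^L$ has a component of dimension at least $\dim(P/L)-2$, then $P$ is equivariantly diffeomorphic to a compact rank one symmetric space with an isometric $L$-action.
\end{theorem}

\section{Fixed Point Sets and Orbit Types}

We prepare the proof of Theorem~\ref{thm:codim} with one lemma for non-central elements and one for the center.

\begin{lemma}\label{lem:generate}
If $g\in G$ is not central, then $g_1=g$ and two suitable conjugates $g_2,g_3$ of $g$ generate a dense subgroup of $G$.
\end{lemma}

\begin{proof}
As $h$ ranges over $G$, the elements $g(hgh^{-1})^{-1}$ form a connected set that contains $1$ and at least one other element. Their rotation angles in the adjoint representation therefore fill an interval of positive length. So there is a conjugate $g_2$ for which $g_1g_2^{-1}$ has infinite order, and its powers are dense in a maximal torus $T'$. The conjugates of $g$ generate a non-central normal subgroup, which is dense in $G$. Hence some conjugate $g_3$ lies outside $N(T')$. The only closed subgroup containing $T'$ and $g_3$ is $G$.
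\end{proof}

\begin{lemma}\label{lem:center}
If $G=SU(2)$, then the fixed point set of $-1$ has no 4-dimensional component.
\end{lemma}

\begin{proof}
Regard $G$ as the unit quaternions, with $i\in T$ and $j\in N(T)$. Suppose that $F$ is such a component. It is positively curved and $G$-invariant. We will show that $F^T$ is finite and has at least four points, which contradicts Lemma~\ref{lem:three} for the action of $T$ on $F$.

If $i$ and $j$ fixed a common point of $F$, they would act on the normal plane of $F$ as anticommuting isometries with square $-\mathrm{id}$. This is impossible, because isometries of a plane with square $-\mathrm{id}$ are rotations, and rotations commute. Thus $F^i\cap F^j=\emptyset$. Since $i$ and $j$ are conjugate, Frankel's theorem in $F$ gives $\dim F^i\leq1$. As $i^2=-1$, the components of $F^i$ are components of $M^i$ and have even dimension. So $F^i$ is finite. The connected group $T$ preserves $F^i$, and therefore $F^i=F^T$.

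We now look at $F/G$. A point $x\in F^T$ is not fixed by $j$, so $G_x=T$. Its orbit is a 2-sphere containing the two points $x,jx$ of $F^T$. Since $x$ is isolated in $F^T$, the circle $T$ rotates the 2-dimensional slice in $F$ non-trivially. Near this orbit, $F/G$ is a half-line.

If the orbit of $x\in F$ misses $F^T=F^i$, then $G_x$ has no element of order four, because all such elements are conjugate to $i$. Hence $G_x/\{\pm1\}$ is finite of odd order and acts trivially on the 1-dimensional slice in $F$. Near this orbit, $F/G$ is a line.

Thus $F/G$ is a compact 1-manifold whose boundary points are the orbits meeting $F^T$. By Berger's theorem there is a boundary point, so there are at least two. This gives four points of $F^T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codim}]
By Lemma~\ref{lem:center}, $g$ is not central. Take $g_1,g_2,g_3$ as in Lemma~\ref{lem:generate}, and let $F_k$ be a 4-dimensional component of $M^{g_k}$. By Frankel's theorem there is a point $y\in F_1\cap F_2$. The component of $M^{g_1}\cap M^{g_2}$ through $y$ is totally geodesic, and its tangent space $T_yF_1\cap T_yF_2$ has dimension at least two. By Frankel's theorem again, it meets $F_3$ in a point $x$. This point is fixed by $g_1,g_2,g_3$, and hence by $G$.

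The representation of $G$ on $T_xM$ is faithful, and $g$ fixes the subspace $T_xF_1$ of codimension two. The non-trivial irreducible real representations of $SU(2)$ of dimension at most six are $\R^3$, $\C^2$ and $V_5$. So the non-trivial part of $T_xM$ is one of
\[
\R^3,\qquad V_5,\qquad \C^2,\qquad \R^3\oplus\R^3.
\]
In the last two cases, the fixed subspace of a non-central element has codimension four. Hence $T_xM$ is $\R^3\oplus\R^3_{\mathrm{triv}}$ or $V_5\oplus\R_{\mathrm{triv}}$, and faithfulness gives $G=SO(3)$.

The component of $M^G$ through $x$ has dimension 3 or 1, and $M^*$ has dimension 4 or 3, respectively. By Theorem~\ref{thm:recognition}, $M$ is equivariantly diffeomorphic to $S^6$ or $\CP^3$ with an isometric action. A connected group of isometries of $\CP^3$ acts holomorphically and so has no fixed component of odd dimension. Therefore $M$ is the unit sphere of a 7-dimensional representation, which must be $\R x\oplus T_xM$.
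\end{proof}

The model spheres have principal isotropy groups $SO(2)$ and $\Z/2\Z\oplus\Z/2\Z$. Their orbit spaces have strata of codimension one, because $\R^3/SO(3)$ is a half-line and $V_5/SO(3)$ is a planar sector. The following corollary contains Theorem~\ref{thm:main}(2).

\begin{corollary}\label{cor:principal}
Either $M$ is equivariantly diffeomorphic to a model sphere, or the principal isotropy group is trivial and
\begin{equation}\label{eq:small}
\dim M^g\leq2\qquad\text{for all }g\neq1.
\end{equation}
\end{corollary}

\begin{proof}
If $M$ is not a model sphere, then \eqref{eq:small} holds by Theorem~\ref{thm:codim}. A principal isotropy group fixes its slice, which has dimension at least three, so it is trivial.
\end{proof}

We turn to the exceptional orbits.

\begin{proposition}\label{prop:exceptional}
Suppose that the principal isotropy group is trivial.
\begin{enumerate}
\item Exceptional strata have dimension at most one.
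\item Exceptional isotropy groups are finite, and they are cyclic of odd order if $G=SU(2)$.
\item The closure of each component $E$ of the exceptional set in $M^*$ contains a singular stratum.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $M$ is not a model sphere, \eqref{eq:small} holds. Let $x$ lie on an exceptional orbit. This orbit is 3-dimensional, so $G_x$ is finite. Choose $g\in G_x$ with $g\neq1$. After moving $x$ in its orbit, we may assume that $g\in T$. Then $g$ fixes the circle $Tx$ pointwise, so the component $F$ of $M^g$ through $x$ is a surface.

(1) The plane $(T_xM)^g$ contains a line tangent to the orbit. Hence $\dim\nu_x^{G_x}\leq\dim\nu_x^g\leq1$.

(2) If $-1\in SU(2)$ fixed $x$, it would fix the whole orbit, contrary to \eqref{eq:small}. Since $-1$ is the only involution in $SU(2)$, the group $G_x$ has odd order. It embeds in $SO(3)$ and is therefore cyclic.

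(3) Take $\pi(x)\in E$. The surface $F$ is $T$-invariant and positively curved, so it contains a $T$-fixed point by Berger's theorem. Join $x$ to this point by a path in $F$, and let $y$ be the first point of the path whose orbit is singular. The points before $y$ have finite isotropy groups containing $g$, so they project into $E$. Thus $\overline E$ meets the singular stratum $S$ through $\pi(y)$. In the chart \eqref{eq:chart} at any point of $S$, the set $E$ is a union of sets of the form $\nu^K\times\{v\}$. So $\overline E\cap S$ is open as well as closed in $S$, and $S\subset\overline E$.
\end{proof}

Together with the list of finite subgroups of $SO(3)$, this proves Theorem~\ref{thm:main}(3) except for the example, which is given in Section 5.

\section{Singular Orbits and the Euler Characteristic}

The model spheres have Euler characteristic two. Their orbit spaces are half-spaces near some points, so they are not homeomorphic to $S^3$. In proving parts (1) and (4) of Theorem~\ref{thm:main}, we may therefore assume that the second alternative of Corollary~\ref{cor:principal} holds. Then $\dim M^*=3$ and
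\[
M^T=I\sqcup\Sigma,
\]
where $I$ is finite and $\Sigma$ is a disjoint union of closed positively curved surfaces.

An orbit is singular exactly when it meets $M^T$, and it then meets $M^T$ in a single $W$-orbit. Indeed, if $x$ and $hx$ are distinct points of $M^T$, then $T$ and $h^{-1}Th$ both equal the identity component of $G_x$, so $h\in N(T)$. Hence the singular set of $M^*$ is
\[
\pi(I)\sqcup\pi(\Sigma)\cong I/W\sqcup\Sigma/W.
\]
Let $r$ be the number of points of $\pi(I)$.

\begin{lemma}\label{lem:isolated}
If $x\in I$, then $G_x=T$ and $\pi(x)$ is a 0-dimensional stratum. Moreover, $|I|=2r$ and $r\leq3$.
\end{lemma}

\begin{proof}
Let $A$ be a skew-symmetric generator of the action of $T$ on $T_xM$. It is invertible because $x$ is isolated in $M^T$, so the 2-form $\omega=\langle A\,\cdot\,,\cdot\,\rangle$ is non-degenerate. If $G_x\neq T$, then $G_x$ contains an element $w\in N(T)\setminus T$. From $wAw^{-1}=-A$ we get $w^*\omega=-\omega$ and $w^*\omega^3=-\omega^3$. This is impossible, since $G$ preserves orientation.

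Thus $G_x=T$, and $W$ acts freely on $I$. The slice at $x$ is 4-dimensional and has no non-zero fixed vector. So $\pi(x)$ is a stratum, and Lemma~\ref{lem:three} gives $r\leq3$.
\end{proof}

\begin{lemma}\label{lem:surfaces}
We have $\partial M^*=\pi(\Sigma)$. If $\Sigma\neq\emptyset$, then $\Sigma$ has at most two components and $r\leq1$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:exceptional}(1), every 2-dimensional stratum is singular, so it lies in the closed set $\pi(\Sigma)$. Conversely, $\pi(\Sigma)\cong\Sigma/W$ is a finite union of strata, and each of its non-empty open subsets is 2-dimensional. So the 2-dimensional strata are dense in it. This proves $\partial M^*=\pi(\Sigma)$.

Suppose that $\Sigma\neq\emptyset$. By Theorem~\ref{thm:soul}, $\Sigma/W$ is homeomorphic to a space of directions and hence is connected. As $|W|=2$, the surface $\Sigma$ has at most two components. The points of $\pi(I)$ are 0-dimensional strata in the interior, so the same theorem gives $r\leq1$.
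\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (4)]
By Theorem~\ref{thm:classical}, $M^T$ is non-empty and
\[
\chi(M)=\chi(M^T)=2r+\chi(\Sigma).
\]
Each component of $\Sigma$ has Euler characteristic 1 or 2 by the Gauss--Bonnet theorem, so $\chi(M)>0$. Also $\chi(M)$ is even, by Poincar\'e duality and the skew-symmetry of the intersection form on $H^3(M;\R)$. If $\Sigma=\emptyset$, then $\chi(M)=2r\leq6$ by Lemma~\ref{lem:isolated}. Otherwise $\chi(M)\leq2+4$ by Lemma~\ref{lem:surfaces}. This proves (1).

If $M^*$ is homeomorphic to $S^3$, then it has no stratum of codimension one, so $\Sigma=\emptyset$ by Lemma~\ref{lem:surfaces}. Lemma~\ref{lem:isolated} now gives $b=0$ and $a=r\leq3$, and therefore $\chi(M)=2a$. This proves (4).
\end{proof}

\section{An Explicit Example with Tetrahedral Isotropy}

\begin{example}[{\cite[Example 5.2(3)]{Liu}}]\label{ex:tetra}
Let $SO(3)$ act on the unit sphere $S^6$ in the space of harmonic homogeneous cubic polynomials on $\R^3$. This representation is irreducible, so the action has no fixed point. It is therefore not a model sphere, and its principal isotropy group is trivial by Corollary~\ref{cor:principal}.

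A rotation fixing the harmonic cubic $xyz$ permutes the three coordinate planes, so it belongs to the octahedral group $S_4$. Each element of $S_4$ sends $xyz$ to $\pm xyz$, and a quarter turn about a coordinate axis gives the minus sign. The stabilizer of $xyz$ is thus the subgroup of index two in $S_4$, which is the tetrahedral group $A_4$. So $S^6$ contains an exceptional orbit $SO(3)/A_4$.
\end{example}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
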